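# Deciding Type Checking for Type Theory with Extensional Sums, Singleton Types and Proof Irrelevance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Martin-Löf type theory with a hierarchy of universes, natural numbers, identity types, singleton types, proof-irrelevant propositions, and binary sums with the full judgemental η-law. To every term we attach a code, a simply typed decision tree in which proofs are erased. We prove that two terms are equal exactly when their codes are βη-equal in the simply typed λ-calculus with sums. Equality and type checking are therefore decidable. Strengthening and the injectivity of type constructors follow.

## 1. Introduction and Related Work

A proof checker for dependent types has to compare types, and hence the programs occurring in them. Every equation that it recognises is one that the user need not prove, so one asks how many equations it can recognise while remaining a decision procedure. Abel, Coquand and Pagano [1] decide equality, and type checking of normal forms, for two calculi with one universe: one with singleton types, the other with enumeration types and proof-irrelevant propositions. They set aside strong extensionality for booleans and larger enumerations. We prove decidability for one calculus that has the type formers of both and strong extensionality for all binary sums.

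A sum is *extensional* if a term depending on $z:A+B$ is determined by its instances at $\mathsf{inl}\,x$ and $\mathsf{inr}\,y$. For simple types, decidability is due to Ghani [17]. Proofs by normalisation by evaluation (NbE) followed [5, 8], and Scherer [23] added the empty type and a finite model property. The decidability proofs for dependent types in [1, 2, 4, 12, 18] do not cover this law. Maillard [21] proposes to treat booleans by NbE. In 2026, Cavallo and Höfer [11, Remark 3.4] record decidability for intensional type theory with extensional binary sums as an open problem. We solve it for theories in which every type belongs to a universe.

*Singleton types* [6, 24] and *proof-irrelevant propositions* [7, 18] identify all their inhabitants. As in [1], we allow the strong eliminator of Awodey and Bauer, which opens a proof inside any term that is judgementally independent of it. Irrelevance obstructs the usual treatment of sums, which moves each case distinction as far outwards as possible. A boolean may be independent of a bound proof and yet be ill-formed outside its scope.

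For this reason we do not look for unique normal forms inside the calculus. We send terms to *codes*, in which the operators of type theory are uninterpreted symbols and stuck case distinctions are questions to an oracle. A term has many codes, but Scherer's theorem lets us compare them. The main work is to show that every term has a code, and that for any two distinct terms some oracle tells their codes apart.

Our syntax is fully annotated and the coercions for singletons are explicit. Terms need not be normal. The metatheory is classical set theory with Grothendieck universes $\omega\in V_0\in V_1\in\cdots$. The algorithm involves an unbounded search, and we make no claim about its efficiency.

**Outline.** Section 2 presents the calculus and shows that a boolean splits any model in two. Section 3 gives examples, and Section 4 introduces codes. In Section 5 a set-theoretic model shows that equal terms have equivalent codes. Section 6 proves the existence of codes and the converse implication. The type checker is in Section 7, and Section 8 discusses further related work. The longer verifications are in Appendix A.

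## 2. The Calculus as an Essentially Algebraic Theory

We present the calculus $\lambda^+$ as a many-sorted essentially algebraic theory [3, 22]. Each operator is defined exactly when a finite list of equations, its *premises*, holds. Both sides of a premise are defined once the preceding premises hold.

We use the standard facts about such theories. There is an initial model $S$, the syntax modulo judgemental equality. Models can be presented by constants and equations, and for a finite presentation, definedness and equality of expressions are recursively enumerable. Colimits of chains of models are computed on the underlying sets.

### 2.1. Calculus $\lambda^+$ with extensional sums

**Sorts.** Each type has a *level* $i\in\mathbb N$, and the *shape* of a context is the list of the levels of its entries. There are sorts of contexts, substitutions, types and terms, indexed by the shapes and levels involved. Total operators return the context of a type, the type of a term, and the domain and codomain of a substitution.

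We have the operators and laws of a category with families [15]. Contexts are lists: there is one empty context, and every other context is uniquely of the form $\Gamma.A$. Any category with families that supports the operators below gives a model, by taking lists of types as contexts. We use named variables informally and omit the ambient context.

**Operators.** The universe $\mathsf U_i$ has level $i+1$. Two mutually inverse operators, which we never write, identify the terms of type $\mathsf U_i$ with the types of level $i$. The *type formers* are

$$\mathsf U_i,\quad 1_i,\quad \mathsf N_0,\quad \mathsf{Nat},\quad \mathsf{Fun}(A,x.B),\quad \Sigma(A,x.B),\quad A+B,\quad \mathsf{Id}(A,a,b),\quad \mathsf{Sing}(A,a),\quad \mathsf{Prf}(A).$$

The unit type $1_i$ has level $i$. The empty type $\mathsf N_0$ and $\mathsf{Nat}$ have level $0$. The formers $\mathsf{Fun}$ and $\Sigma$ take the maximum of two levels. The last four have the level of $A$, and in $A+B$ the levels agree.

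The *constructors*, with their usual typing, are

$$\lambda(A,x.B,x.t),\quad \mathsf{pair}(A,x.B,a,b),\quad \mathsf{inl}(A,B,a),\quad \mathsf{inr}(A,B,b),\quad \mathsf{zero},\quad \mathsf{suc}(n),\quad \mathsf{refl}(A,a).$$

We reserve the word *eliminator* for the next five operators. In each, $k$ is the *principal* argument.

$$\mathsf{app}(A,x.B,k,a):B[a],\qquad \mathsf{fst}(A,x.B,k):A,\qquad \mathsf{snd}(A,x.B,k):B[\mathsf{fst}\,k],$$
$$\mathsf{natrec}(x.C,z,xy.s,k):C[k],\qquad \mathsf J(A,a,yq.C,e,b,k):C[b,k].$$

In $\mathsf{natrec}$ we have $z:C[\mathsf{zero}]$ and $x:\mathsf{Nat},y:C\vdash s:C[\mathsf{suc}\,x]$. In $\mathsf J$, the type $C$ depends on $y:A,\ q:\mathsf{Id}(A,a,y)$, with $e:C[a,\mathsf{refl}]$ and $k:\mathsf{Id}(A,a,b)$. The remaining operators are:

- $\mathsf{case}(A,B,z.C,x.u,y.v,s):C[s]$, for $s:A+B$, $\ x:A\vdash u:C[\mathsf{inl}\,x]$ and $y:B\vdash v:C[\mathsf{inr}\,y]$;
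- $\mathsf{tt}:1_i$ and $\mathsf{abort}(z.C):\mathsf{Fun}(\mathsf N_0,z.C)$;
- $\mathsf{in}(A,a):\mathsf{Sing}(A,a)$, and $\mathsf{out}(A,a,t):A$ for $t:\mathsf{Sing}(A,a)$;
- $\mathsf{box}(A,a):\mathsf{Prf}(A)$, for $a:A$;
- $\mathsf{where}(A,B,x.b,p):B$, for $p:\mathsf{Prf}(A)$ and $x:A\vdash b:B$ such that $x:A,y:A\vdash b[x]=b[y]$.

Motives may have any level, so large eliminations are available. We often leave out annotations when writing terms.

**Axioms.** All operators commute with substitution. We have the usual β-laws for the eliminators and for $\mathsf{case}$, and the η-laws for $\mathsf{Fun}$ and $\Sigma$. For $z:A+B\vdash u:C$ we have

$$\mathsf{case}(x.\,u[\mathsf{inl}\,x],\ y.\,u[\mathsf{inr}\,y],\ s)=u[s].\tag{sum-η}$$

The types $1_i$, $\mathsf N_0$, $\mathsf{Sing}(A,a)$ and $\mathsf{Prf}(A)$ are called *irrelevant*. For each such type $T$ there is an axiom $x:T,y:T\vdash x=y$. Finally,

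$$\mathsf{out}(A,a,t)=a,\qquad \mathsf{where}(x.b,\mathsf{box}\,a)=b[a],\qquad \mathsf{where}(x.b,p)=b\quad(x\text{ not in }b).$$

We put $\mathsf{Bool}=1_0+1_0$, with $\mathsf{true}=\mathsf{inl}\,\mathsf{tt}$ and $\mathsf{false}=\mathsf{inr}\,\mathsf{tt}$. Conditionals and connectives are defined by $\mathsf{case}$, and so is $\mathsf{isl}(A,B,k)=\mathsf{case}(x.\mathsf{true},y.\mathsf{false},k)$. By (sum-η), $\neg\neg b=b$.

**Remark 2.1.** The nonempty enumeration types of [1] are definable as sums of unit types, and they now satisfy strong extensionality. The operators $\mathsf{in}$ and $\mathsf{out}$ record the uses of singleton introduction and elimination, which are silent in [1]. The η-law for $\mathsf{where}$ in [1] is equivalent to ours by irrelevance. Its associativity law follows from the β-law and Lemma 2.2(3).

### 2.2. Slices and quotients

For a closed type $A$ of a model $M$, the *slice* $M[A]$ is the model whose contexts are the extensions of the context $x:A$. Its closed terms are the terms of $M$ over $x:A$. It is obtained from $M$ by freely adding a closed term of type $A$: a morphism $M[A]\to N$ amounts to a morphism $F:M\to N$ and a closed term $a:FA$, and it sends $t$ to $(Ft)[a]$. Taking $F$ to be the identity gives $a^*:M[A]\to M$, a left inverse of weakening. Iteration gives $M[\Xi]$ for a telescope $\Xi$.

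A model is *trivial* if $\mathsf{true}=\mathsf{false}$ holds in its empty context.

**Lemma 2.2.** *In any model $M$, the following hold for closed terms.*

1. *If $M$ is trivial, any two terms of the same type are equal.*
2. *If $\mathsf{isl}(A,B,k)=\mathsf{true}$, then $k=\mathsf{inl}\,a$ for a unique $a$, written $\mathsf{outl}(A,B,k)$. If $\mathsf{isl}(A,B,k)=\mathsf{false}$, then $k=\mathsf{inr}\,b$ for a unique $b$, written $\mathsf{outr}(A,B,k)$.*
3. *If $\mathsf{Prf}(A)$ has a term, then distinct terms of the same type remain distinct in $M[A]$.*

*Proof.* (1) Apply the conditional with branches $t,t'$ to both sides of $\mathsf{true}=\mathsf{false}$.

(2) Let $T(u)$ be the type "if $u$ then $A$ else $B$". By cases define $z:A+B\vdash\pi(z):T(\mathsf{isl}\,z)$, which removes the injection, and $u:\mathsf{Bool}\vdash\iota(u):T(u)\to A+B$, which applies it. By (sum-η), $\iota(\mathsf{isl}\,z)(\pi(z))=z$. Substituting $k$ gives $k=\mathsf{inl}(\pi(k))$. If $\mathsf{inl}\,a=\mathsf{inl}\,a'$, then applying $\mathsf{case}(x.x,y.a,-)$ gives $a=a'$. The other half is symmetric.

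(3) If $p:\mathsf{Prf}(A)$ and $x:A\vdash t=t'$, then $t=\mathsf{where}(x.t,p)=\mathsf{where}(x.t',p)=t'$. ∎

The law (sum-η) reasons by cases on a variable. The next lemma lets us reason by cases on any boolean, even though the assumption $b=\mathsf{true}$ makes new terms well typed.

**Lemma 2.3 (Splitting).** *Let $b$ be a closed boolean of $M$. There is a surjective morphism $M\to M/b$ that is universal among the morphisms sending $b$ to $\mathsf{true}$. Elements of $M$ that become equal in both $M/b$ and $M/\neg b$ are equal.*

*Proof.* See A.1. ∎

## 3. Examples

### 3.1. Extensional booleans

For $f:\mathsf{Bool}\to\mathsf{Bool}$ and $x:\mathsf{Bool}$ we have $f(f(f\,x))=f\,x$. Indeed, by Lemma 2.3 we may suppose that $x$, $f\,\mathsf{true}$ and $f\,\mathsf{false}$ are constants, and check eight cases.

Extensionality also acts on types. The type "if $b$ then $A\to B$ else $A'\to B'$" equals the type of functions from "if $b$ then $A$ else $A'$" to "if $b$ then $B$ else $B'$". A term of this stuck type can therefore be applied to an argument.

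### 3.2. A case distinction that cannot be moved

Let $\Gamma$ declare $X:\mathsf U_0$, $\ g:\mathsf{Prf}\,X\to\mathsf{Bool}$ and $H:(\mathsf{Prf}\,X\to\mathsf{Bool})\to\mathsf{Bool}$. Put

$$b=H\,g\ \wedge\ \neg H(\lambda p.\mathsf{true})\ \wedge\ \neg H(\lambda p.\mathsf{false}).$$

Given $p:\mathsf{Prf}\,X$, the function $g$ is constant with value $g\,p$, and cases on this value give $b=\mathsf{false}$. In $\Gamma$ there is no proof of $X$, so we cannot form $g\,p$.

Nevertheless $\Gamma\vdash b=\mathsf{false}$. By what we have just seen, $\lambda p.\,(\text{if }b\text{ then }g\,p\text{ else }\mathsf{true})$ equals $\lambda p.\mathsf{true}$. In $S[\Gamma]/b$ the former function is $g$, so $b=\mathsf{false}$ there. The same holds in $S[\Gamma]/\neg b$, and Lemma 2.3 applies. A decision procedure has to account for equations of this kind.

## 4. From Dependent Types to Simple Types

### 4.1. Codes

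The *symbols* are the type formers, the constructors, the eliminators, and $\mathsf{abort}$, $\mathsf{isl}$, $\mathsf{outl}$, $\mathsf{outr}$, each with its levels, together with a constant $\star$. The last argument of $\mathsf{isl}$, $\mathsf{outl}$ and $\mathsf{outr}$ is principal, and $\mathsf{abort}$ has no principal argument. A symbol $f$ has an arity $(n_1,\dots,n_m)$, where $n_j$ is the number of variables bound in its $j$-th argument.

For $f\neq\star$, an *argument list* in a model is a tuple $\vec t$ for which $f(\vec t)$ is a well-defined closed term. Each $t_j$ is a term over a telescope $\Xi_j$ of length $n_j$. Morphisms preserve argument lists and the terms $f(\vec t)$. Because the operators are fully annotated, we have:

> **(D)** The telescope $\Xi_j$ and the type of $t_j$ are determined by $f$ and $t_1,\dots,t_{j-1}$.

**Definition 4.1 (Codes).**
$$c::=x\ \mid\ f(\vec x_1.c_1,\dots,\vec x_m.c_m)\ \mid\ \mathsf{if}(c,c_1,c_0).$$

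**Definition 4.2 (Structures).** A *structure* consists of sets $I,D\in V_0$, a map $\mathsf{var}:I\to D$, an *oracle* $o:D\to\{0,1\}$, and, for each symbol, a map $f^D:\prod_j(I^{n_j}\to D)\to D$. For an environment $\rho$ with values in $D$, put

$$[\![x]\!]\rho=\rho(x),\qquad [\![\mathsf{if}(c,c_1,c_0)]\!]\rho=[\![c_{o([\![c]\!]\rho)}]\!]\rho,$$
$$[\![f(\dots,\vec x_j.c_j,\dots)]\!]\rho=f^D\big(\dots,\ \vec\imath\mapsto[\![c_j]\!](\rho,\vec x_j\mapsto\mathsf{var}\,\vec\imath\,),\ \dots\big).$$

We write $c\approx c'$ if the two codes have the same value in every structure and environment.

**Theorem 4.3 (Scherer [23]).** *In the simply typed λ-calculus with atoms, functions, products, unit, sums and the empty type, βη-equality is decidable. It is sound for every interpretation of the atoms by sets. Two terms that agree under every interpretation by finite sets are βη-equal.*

**Corollary 4.4.** *The relation $\approx$ is decidable.*

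*Proof.* Take atoms $I$ and $D$. Regard $\mathsf{var}:I\to D$, $\ o:D\to1+1$, the symbols occurring in $c,c'$, and the free variables of $c,c'$ as typed variables. The equations of Definition 4.2 then translate $c,c'$ into simply typed terms of type $D$. If these are βη-equal, then $c\approx c'$ by soundness. Otherwise they differ in a finite interpretation. This becomes a structure once the other symbols are given arbitrary values. ∎

### 4.2. Coding terms

Following [14, 16, 5], we let contexts carry boolean constraints as well as variables.

**Definition 4.5 (Stages).** A *stage* $P$ is a countable model $M_P$ with a countable set of *names*, each denoting a closed term. A morphism of stages is a morphism of models with a compatible map of names. There are two ways to extend $P$.

- The stage $P,x:A$ has model $M_P[A]$ and one new name $x$, which denotes the new variable.
- The stage $P,b$ has model $M_P/b$ and the same names.

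A *finite extension* consists of finitely many such steps. A *finite stage* is a finite extension of the stage with model $S$ and no names. In particular, every context $\Gamma$ of $S$ is a finite stage.

**Definition 4.6 (Coding).** We define inductively three judgements $P\vdash t\leadsto_{\rm nf}c$, $\ P\vdash t\leadsto_{\rm ne}c$ and $P\vdash t\leadsto_{\rm ts}c$. Here $t$ is a closed term of $M_P$, and the free variables of $c$ are names of $P$. When such a $c$ exists, we call $t$ *normal*, *neutral* or a *test*, respectively.

- **(var)** $P\vdash x\leadsto_{\rm ne}x$ for each name $x$.
- **(sym)** Let $\vec t$ be an argument list for $f$. Suppose that $P,\Xi_j\vdash t_j\leadsto c_j$ for all $j$, with index ne for the principal argument and nf for the others. Then $P\vdash f(\vec t)\leadsto f(\vec x_1.c_1,\dots,\vec x_m.c_m)$, where $\vec x_j$ are the names of $\Xi_j$. The conclusion has index nf for type formers and constructors, ts for $\mathsf{isl}$, and ne otherwise.
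- **(incl)** Suppose that $P\vdash t\leadsto_{\rm ne}c$, and that the type of $t$ is $\mathsf{Nat}$, a universe, an identity type, or itself neutral. Then $P\vdash t\leadsto_{\rm nf}c$.
- **(irr)** If the type of $t$ is irrelevant, or $M_P$ is trivial, then $P\vdash t\leadsto_{\rm nf}\star$.
- **(split)** Suppose that $P\vdash b\leadsto_{\rm ts}c$, that $P,b\vdash t\leadsto_{\rm nf}c_1$, and that $P,\neg b\vdash t\leadsto_{\rm nf}c_0$. Then $P\vdash t\leadsto_{\rm nf}\mathsf{if}(c,c_1,c_0)$.
- **(wit)** Suppose that $\mathsf{Prf}(C)$ has a closed term in $M_P$ and that $P,y:C\vdash t\leadsto_{\rm nf}c$. Then $P\vdash t\leadsto_{\rm nf}c[\star/y]$.

In the last two rules $t$ belongs to $M_P$, and the premises concern its images. A *code of* $t$ is a $c$ with $t\leadsto_{\rm nf}c$.

Terms are elements of a model, so all rules apply up to judgemental equality. For instance, omitting annotations, the function $g$ of Section 3.2 has the code

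$$\lambda\big(p.\ \mathsf{if}(\mathsf{isl}(\mathsf{app}(g,\star)),\ \mathsf{inl}\,\star,\ \mathsf{inr}\,\star)\big).$$

Here the case distinction can be moved across the binder up to $\approx$, because codes need not be well typed in $\lambda^+$.

**Lemma 4.7.**

1. *Morphisms of stages preserve the three judgements, with the codes renamed.*
2. *Let $P_\infty$ be the colimit of a chain $P_0\to P_1\to\cdots$ whose maps are inclusions on names. Every judgement over $P_\infty$ is the image of one over some $P_n$. Every morphism from a finite stage to $P_\infty$ factors through some $P_n$.*
3. *The judgements over finite stages are recursively enumerable.*

*Proof.* See A.2. ∎

## 5. Semantics

Fix a structure. We equip the set-theoretic model of type theory with the reflection and reification maps of NbE [9, 1]. Sums remain disjoint unions, and reflection at a sum asks the oracle which side to take.

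**Definition 5.1 (The model $\mathcal M$).** A *semantic type* $A$ of level $i$ consists of a set $|A|\in V_i$, an element ${\Downarrow}A\in D$, and maps ${\uparrow_A}:D\to|A|$ and ${\downarrow_A}:|A|\to D$. Contexts are sets, types are families of semantic types, and terms are dependent functions.

Given semantic arguments $\vec a$ for a symbol $f$, we write $f\langle\vec a\rangle$ for $f^D(\hat a_1,\dots,\hat a_m)$, where

$$\hat a_j(i_1,\dots,i_n)={\downarrow}\big(a_j({\uparrow}\mathsf{var}\,i_1,\dots,{\uparrow}\mathsf{var}\,i_n)\big).$$

The reflections are taken successively at the types of the telescope, and the reification at the type of the result. An underlined argument $\underline d$, with $d\in D$, is passed to $f^D$ unchanged.

For each type former we put ${\Downarrow}f(\vec a)=f\langle\vec a\rangle$. The other components are as follows.

| Type | Carrier | Reflection of $d$ | Reification |
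|---|---|---|---|
| $\mathsf U_i$ | semantic types of level $i$ | $(D,d,\mathrm{id},\mathrm{id})$ | $A\mapsto{\Downarrow}A$ |
| $\mathsf{Fun}(A,B)$ | dependent functions | $a\mapsto{\uparrow_{Ba}}\mathsf{app}\langle A,B,\underline d,a\rangle$ | $g\mapsto\lambda\langle A,B,g\rangle$ |
| $\Sigma(A,B)$ | dependent pairs | $(a,{\uparrow_{Ba}}\mathsf{snd}\langle A,B,\underline d\rangle)$ with $a={\uparrow_A}\mathsf{fst}\langle A,B,\underline d\rangle$ | $(a,b)\mapsto\mathsf{pair}\langle A,B,a,b\rangle$ |
| $A+B$ | disjoint union | see below | $\mathsf{inl}\,a\mapsto\mathsf{inl}\langle A,B,a\rangle$, and likewise for $\mathsf{inr}$ |
| $\mathsf{Nat}$ | freely generated from $D$ by $\mathsf{zero},\mathsf{suc}$ | $d$ | $d\mapsto d$, $\ \mathsf{zero}\mapsto\mathsf{zero}^D$, $\ \mathsf{suc}\,e\mapsto\mathsf{suc}^D({\downarrow}e)$ |
| $\mathsf{Id}(A,a,b)$ | $D\sqcup\{\mathsf{refl}:a=b\}$ | $d$ | $d\mapsto d$, $\ \mathsf{refl}\mapsto\mathsf{refl}\langle A,a\rangle$ |
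| irrelevant types | $\{\bullet\}$ | $\bullet$ | $\bullet\mapsto\star^D$ |

$${\uparrow_{A+B}}\,d=\begin{cases}\mathsf{inl}({\uparrow_A}\mathsf{outl}\langle A,B,\underline d\rangle)&\text{if }o(\mathsf{isl}\langle A,B,\underline d\rangle)=1,\\ \mathsf{inr}({\uparrow_B}\mathsf{outr}\langle A,B,\underline d\rangle)&\text{otherwise.}\end{cases}$$

The constructors, $\mathsf{app}$, $\mathsf{fst}$, $\mathsf{snd}$ and $\mathsf{case}$ have their set-theoretic meaning. The operators $\mathsf{tt}$, $\mathsf{in}$ and $\mathsf{box}$ return $\bullet$. On constructors, $\mathsf{natrec}$ and $\mathsf J$ are defined by their β-laws. For $d\in D$, the remaining clauses are

$$\mathsf{natrec}(C,z,s,d)={\uparrow_{Cd}}\mathsf{natrec}\langle C,z,s,\underline d\rangle,\qquad \mathsf J(A,a,C,e,b,d)={\uparrow_{C(b,d)}}\mathsf J\langle A,a,C,e,b,\underline d\rangle,$$
$$\mathsf{abort}(C)={\uparrow_{\mathsf{Fun}(\mathsf N_0,C)}}\mathsf{abort}\langle C\rangle,\qquad \mathsf{out}(A,a,\bullet)=a,\qquad \mathsf{where}(A,B,b,\bullet)=b({\uparrow_A}\star^D).$$

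**Lemma 5.2.** *$\mathcal M$ is a model of $\lambda^+$.*

*Proof.* The operators are defined pointwise in the context, so they commute with substitution. The β-laws of the eliminators and the law for $\mathsf{out}$ hold by definition. The laws for $\mathsf{case}$, the η-laws and irrelevance hold because the carriers are disjoint unions, sets of functions, sets of pairs and one-element sets. The premise of $\mathsf{where}$ says that $b$ is a constant function, which gives its two laws. ∎

**Definition 5.3.** A morphism $F:M_P\to\mathcal M$ *realises* an environment $\rho$ if $Fx={\uparrow_{FA}}\rho(x)$ for every name $x:A$ of $P$.

If $F$ realises $\rho$ and $d\in D$, then $F$ extends to $P,x:A$ so as to realise $(\rho,x\mapsto d)$. Hence every environment on a context $\Gamma$ is realised. If $Fb=\mathsf{true}$, then $F$ factors through $P,b$ and still realises $\rho$.

**Lemma 5.4 (Values of codes).** *Let $F$ realise $\rho$, and let $t:A$ be a closed term of $M_P$.*

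1. *If $P\vdash t\leadsto_{\rm nf}c$, then $[\![c]\!]\rho={\downarrow_{FA}}Ft$.*
2. *If $P\vdash t\leadsto_{\rm ne}c$, then $Ft={\uparrow_{FA}}[\![c]\!]\rho$.*
3. *If $P\vdash t\leadsto_{\rm ts}c$, then $Ft=\mathsf{true}$ if and only if $o([\![c]\!]\rho)=1$.*

*Proof.* By induction on the derivation. See A.3. ∎

**Theorem 5.5 (Completeness of coding).** *Over a context $\Gamma$, any two codes $c,c'$ of the same term satisfy $c\approx c'$.*

*Proof.* In each structure, every environment is realised by some $F$. By Lemma 5.4, both codes have the value ${\downarrow}Ft$. ∎

## 6. Correctness of Coding

Two things remain to be shown: every term has a code, and terms with equivalent codes are equal. For each we build a chain of stages in the manner of Henkin. Every stage gives rise to countably many tasks, and by dovetailing we treat the image of each task at some later step.

### 6.1. Logical relations

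**Definition 6.1 (Worlds).** A stage $w$ is a *world* if

1. $M_w$ is not trivial;
2. every test equals $\mathsf{true}$ or $\mathsf{false}$;
3. whenever $\mathsf{Prf}(C)$ has a closed term, there is a name of type $C$.

**Lemma 6.2.** *If $t$ is not normal in $P$, there is a morphism from $P$ to a world in which the image of $t$ is not normal.*

*Proof.* We build a chain starting from $P$ along which $t$ stays non-normal. There are two kinds of task.

- Given a test $b$ of $P_n$, rule (split) shows that $t$ is non-normal in $P_n,b$ or in $P_n,\neg b$. Let $P_{n+1}$ be such an extension.
- Given an inhabited type $\mathsf{Prf}(C)$, let $P_{n+1}$ be $P_n,y:C$. There $t$ is non-normal by (wit).

By Lemma 4.7, the colimit satisfies conditions (2) and (3), and $t$ is not normal in it. By (irr), it is not trivial. ∎

Let $\mathcal W$ be the category of worlds. We take it to be small, since worlds are countable. We work in the internal language of the topos of functors $\mathcal W\to\mathbf{Set}$, with the universes $\mathcal V_i$ obtained by lifting $V_i$ [19]. The assignment $w\mapsto M_w$ is an internal model. By Lemma 4.7(1), being normal and being neutral are predicates on its closed terms. A term over a telescope $\Xi$ is called normal at $w$ if it is normal in the stage $w,\Xi$.

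The closure properties expressed by (sym), (incl) and (irr) hold internally, since they hold at every world.

**Lemma 6.3.** *The following hold internally.*

1. *$\mathsf{true}\neq\mathsf{false}$, and every test is one of the two.*
2. *If $\mathsf{Prf}(C)$ has a closed term, then $C$ has a neutral term.*
3. *Let $t$ be a term over $\Xi$. If $t[\vec a]$ is normal for all tuples $\vec a:\Xi$ of neutral terms, then $t$ is normal.*

*Proof.* Parts (1) and (2) hold at each world by definition. For (3), suppose that $t$ is not normal in $w,\Xi$. Lemma 6.2 gives a morphism from $w,\Xi$ to a world $w'$ in which the image of $t$ is not normal. This morphism restricts to some $r:w\to w'$ and sends the new names to neutral terms $\vec a$. The image of $t$ is $(rt)[\vec a]$. Thus the hypothesis of (3) fails at $w$. ∎

With these facts we can use proof-relevant logical predicates in the style of [12, 20]. No sheaf condition is needed.

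**Definition 6.4 (Computability).** A *computability structure* on a closed type $A$ of level $i$ consists of a set $A^\circ(a)\in\mathcal V_i$ of *witnesses* for each closed $a:A$, and a witness ${\uparrow}k\in A^\circ(k)$ for each neutral $k:A$. We require that $A$ be normal, and that every term with a witness be normal.

**Theorem 6.5 (Fundamental theorem).** *One can assign*

- *to each context $\Gamma$ of $S$, sets $\Gamma^\circ(\gamma)$ indexed by its closed instances $\gamma$ in the internal model;*
- *to each type $A$ over $\Gamma$ and each $\gamma^\circ\in\Gamma^\circ(\gamma)$, a computability structure $A^\circ_{\gamma^\circ}$ on $A\gamma$;*
- *to each term $t:A$ over $\Gamma$ and each such $\gamma^\circ$, a witness in $A^\circ_{\gamma^\circ}(t\gamma)$.*

*The empty context receives a singleton, and $(\Gamma.A)^\circ(\gamma,a)=\sum_{\gamma^\circ\in\Gamma^\circ(\gamma)}A^\circ_{\gamma^\circ}(a)$.*

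*Proof.* By initiality of $S$. See A.4. ∎

**Corollary 6.6 (Existence of codes).** *Every term $\Gamma\vdash t:A$ has a code over $\Gamma$.*

*Proof.* Otherwise Lemma 6.2 gives a morphism from $\Gamma$ to a world where $t$ is not normal. It sends the variables to a tuple $\gamma$ of neutral terms, and $t$ to $t\gamma$. Applying $\uparrow$ to the components of $\gamma$ in turn gives an element of $\Gamma^\circ(\gamma)$. So $t\gamma$ has a witness and is normal, a contradiction. ∎

### 6.2. Separating distinct terms

Given two distinct terms, we have to construct an oracle that separates their codes. We read it off from a sufficiently generic stage.

A *run* at a stage $Q$ is a pair $(\mathcal D,r)$. Here $\mathcal D$ derives one of the three judgements for a term $t$ over a finite stage $P$, and $r:P\to Q$ is a morphism. The *term* of the run is $rt$.

If $\mathcal D'$ derives a premise of the last rule over an extension $P'$ of $P$, then every $r':P'\to Q$ extending $r$ gives a *subrun* $(\mathcal D',r')$. For $P'=P,\Xi$, such an $r'$ is a choice of names of $Q$ of the right types. For $P'=P,b$, there is one such $r'$ if $rb=\mathsf{true}$, and none otherwise.

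There are countably many runs at $Q$, because a morphism out of a finite stage is determined by its action on names.

**Definition 6.7 (Observations).** A *path* is a finite list of steps $(j,\vec y)$, where $j$ is a number and $\vec y$ is a tuple of names of $Q$. An *observation* is a pair $(\pi,h)$ of a path and a *label* $h$, which is a symbol or a name. The observations of $(\mathcal D,r)$ are defined by recursion on $\mathcal D$.

- For (var) with name $x$: just $(\varepsilon,rx)$.
- For (sym) with symbol $f$: the pair $(\varepsilon,f)$, and $((j,r'\vec x_j)\cdot\pi,h)$ whenever $(\pi,h)$ is an observation of a subrun $(\mathcal D_j,r')$ for the $j$-th premise.
- For (incl): those of the subrun for the premise about $t$.
- For (irr): none.
- For (split): those of all subruns for the two branches. The test contributes none.
- For (wit): those of all subruns.

Two runs *clash* if they have observations $(\pi,h)$ and $(\pi,h')$, respectively, with $h\neq h'$.

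A run at $Q$ is also a run at every extension of $Q$, and at the colimit of a chain of extensions. It keeps its observations there, so clashes persist.

**Lemma 6.8.** *If the terms of two runs at $Q$ have the same type and are distinct, then the runs clash at some nontrivial finite extension of $Q$.*

*Proof.* We use induction on the sum of the heights of the derivations, for all $Q$ at once. By Lemma 2.2(1), $Q$ is not trivial. Neither derivation ends in (irr), since the terms would then be equal. Suppose first that one run $(\mathcal D,r)$ ends in one of the following rules.

- *(incl).* Replace the run by its subrun and use the induction hypothesis.
- *(split) on $b$.* By Lemma 2.3, the terms remain distinct at $Q,rb$ or at $Q,\neg rb$. There the run has a subrun for the corresponding branch. It has the same term, and its observations are observations of the run. Apply the induction hypothesis to it.
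- *(wit) with type $C$.* By Lemma 2.2(3), the terms remain distinct at $Q,y:rC$. Use the subrun given by $y$ in the same way.

Otherwise both derivations end in (var) or (sym), so both runs have an observation with empty path. If the labels differ, the runs clash at $Q$. The labels cannot be the same name, because the terms differ.

It remains to treat terms $f(\vec t)$ and $f(\vec t\,')$ with the same symbol. Let $j$ be least with $t_j\neq t'_j$. By (D), these are terms of the same type over the same telescope $\Xi$. They are thus distinct closed terms of $Q,\Xi$. They are also the terms of the two subruns that send the bound names to the new names $\vec y$. By induction, these subruns clash at a nontrivial finite extension. Prefixing the path by $(j,\vec y)$ gives a clash of the original runs. ∎

Call a stage *generic* if it is nontrivial and any two runs at it with distinct terms of the same type clash.

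**Lemma 6.9.** *Every nontrivial stage begins a chain of finite extensions whose colimit is generic.*

*Proof.* The tasks are the pairs of runs. When a pair is treated, we apply Lemma 6.8 if its terms have the same type and are distinct, and otherwise do nothing. Every stage of the chain is nontrivial, and hence so is the colimit.

Take two runs at the colimit with distinct terms of the same type. By Lemma 4.7(2), they come from some stage, which we may choose so late that their types agree. Their terms are distinct at all later stages. So they were made to clash when this pair was treated. ∎

For a set $I$, let $D$ be the set of well-founded trees generated by leaves $\mathsf{var}\,y$, for $y\in I$, and nodes $f(\tau_1,\dots,\tau_m)$ with $\tau_j:I^{n_j}\to D$. With any oracle, this is a structure, which we call a *tree structure*.

The step $(j,\vec y)$ leads from a node to its subtree $\tau_j(\vec y)$. A tree *matches* a run if, for every observation $(\pi,h)$ of the run, the path $\pi$ exists in the tree and ends at a node or leaf labelled $h$. No tree matches two clashing runs.

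Fix a generic stage $G$, and let $I$ be its set of names. Define

$$o(\tau)=1\iff\tau\text{ matches some run at }G\text{ that derives a test and has term }\mathsf{true}.$$

Let $\mathcal M$ be the model of Section 5 for this tree structure.

**Lemma 6.10.** *Let $(\mathcal D,r)$ be a run at $G$, where $\mathcal D$ derives $P\vdash t\leadsto c$, and let $\rho=\mathsf{var}\circ r$. If some $F:M_P\to\mathcal M$ realises $\rho$, then $[\![c]\!]\rho$ matches the run.*

*Proof.* By induction on $\mathcal D$. The cases (var) and (irr) are immediate, and (incl) is the induction hypothesis.

*(sym).* The root of $[\![c]\!]\rho$ has the right label. Consider a subrun for the $j$-th premise, given by names $\vec y$. The subtree at $(j,\vec y)$ is $[\![c_j]\!](\rho,\vec x_j\mapsto\mathsf{var}\,\vec y)$. This environment is realised by an extension of $F$, so the subtree matches the subrun.

*(split).* Let $c=\mathsf{if}(e,c_1,c_0)$, where $e$ codes the test $b$. By induction, $\tau=[\![e]\!]\rho$ matches the subrun for the test, whose term is $rb$. There are three cases.

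- If $rb=\mathsf{true}$, then $o(\tau)=1$ by definition. Lemma 5.4(3) gives $Fb=\mathsf{true}$. Thus both $r$ and $F$ factor through $P,b$. By induction, $[\![c]\!]\rho=[\![c_1]\!]\rho$ matches the subrun for this branch. The other branch has no subrun, as $G$ is nontrivial.
- If $rb=\mathsf{false}$, then by genericity the subrun for the test clashes with every run whose term is $\mathsf{true}$. So $\tau$ matches none of those, and $o(\tau)=0$. Hence $Fb=\mathsf{false}$, and we conclude as before with $c_0$.
- If $rb$ is neither, the run has no observations.

*(wit).* Let $c=c'[\star/y]$. For each $d\in D$, the environment $(\rho,y\mapsto d)$ is realised by an extension of $F$, and this extension sends $t$ to $Ft$. By Lemma 5.4(1),

$$[\![c']\!](\rho,y\mapsto d)={\downarrow}Ft\qquad\text{for all }d\in D.$$

For a subrun given by a name $z$, it follows that

$$[\![c]\!]\rho=[\![c']\!](\rho,y\mapsto\star^D)=[\![c']\!](\rho,y\mapsto\mathsf{var}\,z).$$

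The last tree matches the subrun by induction. ∎

**Theorem 6.11 (Soundness of coding).** *Let $t\neq t'$ be terms of the same type over $\Gamma$, with codes $c,c'$. Then $c$ and $c'$ have different values in some tree structure, under an environment whose values are leaves.*

*Proof.* The two derivations give runs at $\Gamma$. By Lemmas 6.8 and 6.9, there is a morphism $r:\Gamma\to G$ to a generic stage at which they clash. The environment $\mathsf{var}\circ r$ is realised, because $\Gamma$ is a context. By Lemma 6.10, the two values match clashing runs, so they differ. ∎

### 6.3. Main results

**Theorem 6.12 (Decidability of equality).** *Let $\Gamma\vdash t:A$ and $\Gamma\vdash t':A$ in $\lambda^+$. Codes $c$ of $t$ and $c'$ of $t'$ can be computed, and for any such codes*

$$\Gamma\vdash t=t':A\iff c\approx c'.$$

*Hence equality of terms, and of types, is decidable.*

*Proof.* Enumerate the coding judgements over $\Gamma$, using Lemma 4.7(3), until codes of $t$ and $t'$ appear. This terminates by Corollary 6.6. The equivalence is given by Theorems 5.5 and 6.11, and its right side is decidable by Corollary 4.4. Types are terms of a universe. ∎

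**Corollary 6.13 (Strengthening).** *Terms of the same type over $\Gamma$ that are equal over an extension $\Gamma,\Delta$ are equal over $\Gamma$.*

*Proof.* By Lemma 4.7(1), their codes over $\Gamma$ are also codes over $\Gamma,\Delta$. Apply Theorem 6.12 in both contexts. ∎

This explains the equation of Section 3.2.

**Corollary 6.14 (Injectivity of type constructors).** *If $f,f'$ are type formers and $\Gamma\vdash f(\vec t)=f'(\vec t\,')$, then $f=f'$ and $\vec t=\vec t\,'$.*

*Proof.* Choose codes $c_j,c'_j$ of the arguments over their telescopes. By (sym) and Theorem 5.5, $f(\dots\vec x_j.c_j\dots)\approx f'(\dots\vec x_j.c'_j\dots)$. A tree determines its label and its subtrees. So $f=f'$, and $c_j,c'_j$ agree in every tree structure under every environment of leaves. By induction on $j$, property (D) and Theorem 6.11 give $t_j=t'_j$. ∎

## 7. Type-checking algorithm

An *expression* is a closed first-order term in the signature of $\lambda^+$. It is *well formed* if it is defined in $S$.

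**Definition 7.1 (Comparing and checking).** Two well-formed expressions of the same sort are compared as follows.

- For contexts, compare the entries from left to right by Theorem 6.12.
- For types, compare the contexts and then use Theorem 6.12.
- For terms, compare the types and then use Theorem 6.12.
- For substitutions, compare the domains, the codomains, and then the component terms from left to right.

To check an expression $f(e_1,\dots,e_n)$, first check $e_1,\dots,e_n$. Then go through the premises of $f$ in order, comparing the two sides of each. To check $\Gamma\vdash t:A$, check the three expressions, compare the context of $A$ with $\Gamma$, and compare the type of $t$ with $A$.

**Theorem 7.2 (Correctness and completeness of type checking).** *The algorithm terminates. It accepts exactly the well-formed expressions and the derivable typing judgements of $\lambda^+$.*

*Proof.* Contexts are lists of types and substitutions are lists of terms. So comparison terminates and decides equality of well-formed expressions, by Theorem 6.12.

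For checking, use induction on the expression. It is well formed exactly when its arguments are well formed and satisfy the premises of its operator. When a premise is reached, the earlier ones have been verified. Its two sides are therefore well formed, and comparison decides it. This includes the constancy premise of $\mathsf{where}$. ∎

**Remark 7.3 (Modularity).** Only universes, functions, unit types and sums are needed for the argument. Any of $\Sigma$, $\mathsf{Nat}$, $\mathsf{Id}$, $\mathsf N_0$, $\mathsf{Sing}$ and $\mathsf{Prf}$ may be omitted by deleting its clauses. One may also keep $\mathsf N_0$ and drop its irrelevance. It is then treated like $\mathsf{Nat}$ without constructors in (incl), Definition 5.1 and A.4. In particular, Theorems 6.12 and 7.2 hold for ordinary intensional type theory with our hierarchy of universes and extensional binary sums.

## 8. Conclusion

Equality and type checking remain decidable when the full η-law for binary sums is added to a type theory with universes, large eliminations, singletons and proof irrelevance. The restriction to binary sums cannot be removed. If all terms are identified in every context that proves the empty type, then deciding equality would decide whether a type is refutable, which is impossible [11, Remark 3.4].

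### 8.1. Related and Further Work on Extensional Sums

Constraints in contexts go back to Dougherty and Subrahmanyam [14]. They are organised into sheaf models in [16, 5]. For dependent types, Coquand and Mannaa [13] prove normalisation in the presence of a splitting rule, where the splits concern the values of one generic sequence at numerals. Our tests may contain binders and further tests, and their typing may depend on earlier answers. Lemma 2.3 adapts to models of type theory the classical decomposition of an algebra along an action of a Boolean ring; see Bergman [10].

That lemma uses case distinction on arbitrary types, which is why we ask that every type lie in a universe. The base theory of [11] has one universe and further types outside it, and we do not treat that variant. It would also be useful to replace the search for codes by an evaluator, and to make the termination proof constructive.

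### 8.2. Related and Further Work on Singleton Types and Proof Irrelevance

We take from [1] both the erasure of proofs to $\star$ and the evaluation of $\mathsf{where}$ at a dummy argument. There $\star$ becomes a term of an extended calculus, and its combination with singletons is left unresolved. Here it occurs only in codes, so no typing rule for it is needed. On the other hand, the checker of [1] accepts unannotated abstractions and silent singleton coercions. Elaborating such a syntax into $\lambda^+$, possibly with the subtyping of [6, 24], remains to be done.

## Appendix A. Proofs

### A.1. Proof of Lemma 2.3

*Step 1: the morphism $(\mathsf{true}^*,\mathsf{false}^*):M[\mathsf{Bool}]\to M\times M$ is an isomorphism.* The product is taken sort by sort.

Let $C$ be a type over a context $\Delta$ of $M[\mathsf{Bool}]$. The terms of type $C$ correspond bijectively to pairs of terms of types $\mathsf{true}^*C$ and $\mathsf{false}^*C$. For empty $\Delta$, this follows from the β-laws of $\mathsf{case}$, (sum-η) and the irrelevance of $1_0$. The general case follows by λ-abstraction over $\Delta$, which is a bijection commuting with morphisms.

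Taking $C=\mathsf U_i$ gives the same statement for types over $\Delta$. Induction on length then gives it for contexts, and for substitutions, which are lists of terms. A bijective morphism reflects premises, so it is an isomorphism.

*Step 2: mixing.* Compose the inverse with $b^*$ to obtain a morphism $m_b:M\times M\to M$. Then $m_{\mathsf{true}}$ and $m_{\mathsf{false}}$ are the two projections. The construction is natural: $F(m_b(x,y))=m_{Fb}(Fx,Fy)$ for every morphism $F$. We claim that

$$m_b(x,x)=x,\qquad m_b(m_b(x,y),z)=m_b(x,z),$$
$$m_{\neg b}(x,y)=m_b(y,x),\qquad m_b(b,\mathsf{true})=\mathsf{true}.$$

By naturality along $b^*$, it suffices to prove these in $M[\mathsf{Bool}]$, with the new variable in place of $b$ and with $x,y,z$ weakened. By Step 1, we may then apply $\mathsf{true}^*$ and $\mathsf{false}^*$, after which they are evident.

Write $m=m_b$. Define $x\sim_b y$ to mean that $m(x,z)=m(y,z)$ for all $z$. This is an equivalence relation on each sort. By the first two identities, it holds exactly when $m(x,y)=y$, and always $m(x,z)\sim_b x$. The fourth identity gives $b\sim_b\mathsf{true}$. If $x\sim_b y$ and $x\sim_{\neg b}y$, then

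$$y=m_b(x,y)=m_{\neg b}(y,x)=x.$$

*Step 3: the quotient is a model.* Let $M/b=M/{\sim_b}$. Declare an operator $f$ to be defined on a tuple of classes if it is defined on some tuple $\vec x$ of representatives, with value $[f(\vec x)]$. If $\vec y$ is another such tuple, then $m(f(\vec x),f(\vec y))=f(m(\vec x,\vec y))=f(\vec y)$. So the value is well defined.

Let $s$ be a first-order term. Suppose it is defined at $[\vec x]$ in $M/b$ with value $[y]$, and also defined at some tuple $\vec d$ in $M$. Then it is defined at $m(\vec x,\vec d)$, and

$$s(m(\vec x,\vec d))=m(y,s(\vec d)).\tag{$*$}$$

For a variable, this is the definition of $\sim_b$. For $s=f(s_1,\dots,s_n)$, choose representatives $\vec y$ of the values of the $s_j$ on which $f$ is defined. By induction, $s_j(m(\vec x,\vec d))=m(y_j,s_j(\vec d))$. Since $m$ is a morphism, $f$ is defined on these elements, with value $m(f(\vec y),s(\vec d))=m(y,s(\vec d))$.

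Every axiom of the theory, including those that specify the domains of operators, is an implication between finite conjunctions of equations. The hypothesis of each axiom is satisfied by some tuple $\vec d$ in $M$. To obtain one, take lists of unit types for the contexts, unit types for the type parameters, and canonical inhabitants for the terms and substitutions. No hypothesis asks for a term of $\mathsf N_0$: we gave $\mathsf{abort}$ a function type, and stated irrelevance for variables.

Now suppose that $[\vec x]$ satisfies the hypothesis of an axiom in $M/b$. By $(*)$, its representative $m(\vec x,\vec d)$ satisfies the hypothesis in $M$. The conclusion therefore holds of this representative, and so of $[\vec x]$. Thus $M/b$ is a model.

*Step 4: universality.* Suppose that $Fb=\mathsf{true}$ and $x\sim_b y$. Then $Fy=F(m_b(x,y))=m_{\mathsf{true}}(Fx,Fy)=Fx$. So $F$ factors uniquely through $M/b$. The factor is a morphism, by the definition of the operators on classes. ∎

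### A.2. Proof of Lemma 4.7

(1) Use induction on the derivation. A morphism $r:P\to Q$ extends to morphisms from $P,\Xi$ to $Q,r\Xi$, and from $P,b$ to $Q,rb$. It preserves argument lists and all side conditions.

(2) Use induction on the derivation, for all chains at once. The last rule involves finitely many elements and equations, all of which are present from some $P_n$ onwards. By their universal properties, both kinds of extension commute with the colimit. So the stage of each premise is the colimit of the corresponding extensions of the $P_n$. By induction, each premise comes from one of these extensions. Further along the chain, its term equals the required one. By (1), we can choose one $n$ for all premises and apply the rule there.

The second assertion holds because the model of a finite stage is presented by finitely many constants, its names, and finitely many equations.

(3) Represent the elements of these finitely presented models by expressions. Every side condition asks that certain expressions be defined or equal, which is recursively enumerable. For $\mathsf{outl}$ one supplies an expression $a$ with $k=\mathsf{inl}\,a$, and similarly for $\mathsf{outr}$. Derivations are finite, so they can be enumerated together with proofs of their side conditions. ∎

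### A.3. Proof of Lemma 5.4

*(var).* This is the definition of realisation.

*(sym).* Let $a_j=Ft_j$. For a non-principal argument and any $\vec\imath$, extend $F$ so as to realise $(\rho,\vec x_j\mapsto\mathsf{var}\,\vec\imath\,)$. By induction, the value of $c_j$ in this environment is $\hat a_j(\vec\imath\,)$. For the principal argument, induction gives $a_j={\uparrow}d$ with $d=[\![c_j]\!]\rho$. Hence $[\![c]\!]\rho$ is $f\langle\vec a\rangle$, with $\underline d$ in the principal position if there is one. We now read off Definition 5.1.

- For a type former or a constructor, ${\downarrow}f(\vec a)=f\langle\vec a\rangle$.
- For an eliminator, $f(\dots,{\uparrow}d,\dots)={\uparrow}f\langle\dots,\underline d,\dots\rangle$.
- For $\mathsf{abort}$, the claim is its definition.
- For $\mathsf{isl}$, the element ${\uparrow_{A+B}}d$ is a left injection exactly when $o(\mathsf{isl}\langle A,B,\underline d\rangle)=1$.
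- For $\mathsf{outl}$, the principal argument equals $\mathsf{inl}\,t$ in $M_P$. So ${\uparrow_{A+B}}d=\mathsf{inl}(Ft)$, which forces $Ft={\uparrow_A}\mathsf{outl}\langle A,B,\underline d\rangle$. The case of $\mathsf{outr}$ is symmetric.

*(incl).* We need ${\downarrow}{\uparrow}d=d$ at $FA$. This holds by definition at $\mathsf{Nat}$, universes and identity types. If $A$ is neutral, induction shows that $FA$ has the form $(D,e,\mathrm{id},\mathrm{id})$.

*(irr).* Since $F$ exists, $M_P$ is not trivial. At an irrelevant type, reification is constantly $\star^D$.

*(split).* The boolean $Fb$ is $\mathsf{true}$ or $\mathsf{false}$, so $F$ factors through $P,b$ or $P,\neg b$. By part (3) for the test, the code selects the same branch. Apply the induction hypothesis to that branch.

*(wit).* Extend $F$ so as to realise $(\rho,y\mapsto\star^D)$. Then $[\![c[\star/y]]\!]\rho=[\![c]\!](\rho,y\mapsto\star^D)={\downarrow}Ft$. ∎

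### A.4. Proof of Theorem 6.5

Consider the contexts, types and terms of $S$ equipped with data as in the statement, and the substitutions equipped with maps of witnesses. They form a category with families, the usual gluing [12, 20], with context extension as stated. We interpret the operators so that forgetting the data is a morphism to $S$. By initiality this morphism has a section, which is the required assignment.

It suffices to define each operator internally on closed arguments with witnesses. An argument with bound variables comes with a function taking witnesses to witnesses. The operators are then applied pointwise in $(\gamma,\gamma^\circ)$, so they commute with substitution.

One observation is used throughout: *every argument equipped in this way is normal.* For a closed argument, this is part of Definition 6.4. For an argument over a telescope, instantiate it with neutral terms, give them witnesses successively by $\uparrow$, and use Lemma 6.3(3). Consequently, by (sym), a type former or constructor applied to such arguments is normal. An eliminator applied to such arguments and to a neutral principal argument is neutral.

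*Universes.* Let $\mathsf U_i^\circ(A)$ be the set of computability structures on $A$. It lies in $\mathcal V_{i+1}$, and a type with such a structure is normal. For neutral $K$, let ${\uparrow}K$ be the structure in which the set of witnesses of $a$ is the proposition that $a$ is neutral. Both requirements of Definition 6.4 follow from (incl). The identification of types with terms of $\mathsf U_i$ is the identity on these data.

*Functions.* A witness of $g$ maps each $a$ with $a^\circ\in A^\circ(a)$ to an element of $B^\circ_{a^\circ}(\mathsf{app}(g,a))$. Abstraction and application of witnesses are those of the internal language, so β and η hold. For neutral $k$, put $({\uparrow}k)(a,a^\circ)={\uparrow}\mathsf{app}(k,a)$. If $g$ has a witness, then $g=\lambda(x.\mathsf{app}(g,x))$ is normal by the observation.

*Pairs.* A witness of $p$ is a pair of some $a^\circ\in A^\circ(\mathsf{fst}\,p)$ and an element of $B^\circ_{a^\circ}(\mathsf{snd}\,p)$. Pairing and projections are the internal ones, so β and η hold. Put ${\uparrow}k=({\uparrow}\mathsf{fst}\,k,{\uparrow}\mathsf{snd}\,k)$. If $p$ has a witness, then $p=\mathsf{pair}(\mathsf{fst}\,p,\mathsf{snd}\,p)$ is normal.

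*Sums.* A witness of $s$ is either a pair $(a,a^\circ)$ with $s=\mathsf{inl}\,a$, or a pair $(b,b^\circ)$ with $s=\mathsf{inr}\,b$. In both cases $s$ is normal. The set of terms with witnesses in $A+B$ is thus the disjoint union of the corresponding sets for $A$ and $B$. This interprets the injections and $\mathsf{case}$, and validates β and (sum-η).

If $k$ is neutral, then $\mathsf{isl}\,k$ is a test. By Lemma 6.3(1), it is exactly one of $\mathsf{true}$ and $\mathsf{false}$. In the first case $k=\mathsf{inl}(\mathsf{outl}\,k)$ by Lemma 2.2(2), and $\mathsf{outl}\,k$ is neutral by (sym). We put ${\uparrow}k=(\mathsf{outl}\,k,{\uparrow}\mathsf{outl}\,k)$. The second case is symmetric.

*Natural numbers.* The family $\mathsf{Nat}^\circ$ is inductively generated by a witness of $\mathsf{zero}$, a witness of $\mathsf{suc}\,n$ for each witness of $n$, and a witness ${\uparrow}k$ for each neutral $k$. Terms with witnesses are normal, by induction using (sym) and (incl). The witness for $\mathsf{natrec}$ is defined by recursion on the witness of its principal argument. The first two clauses are dictated by the β-laws. At ${\uparrow}k$ we return ${\uparrow}\mathsf{natrec}(C,z,s,k)$, taken in the structure $C^\circ_{\uparrow k}$.

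*Identity types.* Fix $a$ and $a^\circ$. The witnesses form an inductive family indexed by $(b,b^\circ,p)$. It is generated by one witness at $(a,a^\circ,\mathsf{refl})$, and by a witness ${\uparrow}k$ at $(b,b^\circ,k)$ for each neutral $k$. Normality follows as for $\mathsf{Nat}$. On the first generator, $\mathsf J$ returns the witness of $e$, which validates β. On ${\uparrow}k$, it returns ${\uparrow}\mathsf J(A,a,C,e,b,k)$.

*Irrelevant types.* Every term has exactly one witness, and is normal by (irr). This interprets $\mathsf{tt}$, $\mathsf{in}$ and $\mathsf{box}$, and validates irrelevance. The witness of $\mathsf{out}(A,a,t)=a$ is that of $a$. The term $\mathsf{abort}(C)$ is neutral by (sym), and we give it the witness ${\uparrow}\mathsf{abort}(C)$ at its function type.

*Proof elimination.* Let $p:\mathsf{Prf}(A)$, and let $b$ come with its function $b^\circ$ on witnesses. For every $a:A$ we have $p=\mathsf{box}\,a$, and so $\mathsf{where}(x.b,p)=b[a]$. Thus every $b^\circ(a,a^\circ)$ is a witness of $\mathsf{where}(x.b,p)$.

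The constancy premise, read in the glued model, says that all these witnesses are equal. By Lemma 6.3(2) there is a neutral $a:A$, so there is at least one of them, namely $b^\circ(a,{\uparrow}a)$. By unique choice, which holds in every topos, we may take their common value. Both laws for $\mathsf{where}$ follow. ∎
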